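\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\hull}{\operatorname{hull}}

\begin{document}
\title{Urbanik's Problem on Decomposability Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
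\maketitle

\begin{abstract}
  The decomposability semigroup of a random vector $X$ consists of the matrices $A$ such that $X$ is distributed as $AX$ plus an independent remainder. Urbanik's problem is to determine which sets arise in this way. We solve it on the real line: the semigroups of non-degenerate laws are exactly the closed multiplicative subsemigroups of $[-1,1]$ that contain $0$ and $1$. Our tools are the dilation criterion for L\'evy measures and a tail version of it which holds for arbitrary remainders. Next, we realize two classes of matrix semigroups in every dimension, under a condition on their orbits, by infinitely divisible laws with moments of all orders. Finally, we show that for random fields no condition on the orbits is needed. Examples indicate the obstructions that remain in higher dimensions.

  \medskip\noindent\textit{AMS Subject Classification:} 60E07, 60E10, 60G60
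\end{abstract}

\section{Introduction}

A random variable $X$ is selfdecomposable if for every $c\in(0,1)$ it is distributed as $cX$ plus an independent remainder. \citet{Loeve45} studied the laws that admit such a decomposition for a single $c$. \citet{Urb72} took the further step of collecting all the possible factors, scalar or matrix, into one object, the \emph{decomposability semigroup} $D(\mu)$ of the law $\mu$ of $X$. This semigroup became a basic tool in the theory of operator limit laws, for which we refer to \citet{JM93}. It also underlies the nested classes of \citet{Bunge97}.

For a non-degenerate law on the line, $D(\mu)$ is a closed multiplicative subsemigroup of $[-1,1]$ containing $0$ and $1$. It equals $[-1,1]$ for a Gaussian law and $\{0\}\cup\{\pm1/n:n\ge1\}$ for a uniform law. The question of which semigroups occur goes back to \citet{Urb76}. \citet{Il78} showed that those containing $-1$ are realized by symmetric laws. Without symmetry, the closest work is that of \citet{NR81} and \citet{Raj84}. It gives a density theorem for decomposability semigroups, and it treats the variant in which the remainders must be infinitely divisible. To the best of our knowledge the original question has stayed open. (We know these older papers only in outline, and no proof below relies on them.) In higher dimensions, the corresponding question for symmetry groups arose from \citet{Bil66} and was answered by \citet{MV95}.

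Our starting point is the work of \citet{BNSS17}. They decide whether a random field is selfdecomposable by comparing one measure on path space, the master L\'evy measure, with its dilations. We use this criterion in the opposite direction. Given a semigroup $S$, we build a L\'evy measure that dominates its images under $S$. The difficulty is that the criterion only detects infinitely divisible remainders, so $D(\mu)$ might be larger than intended. We therefore give the L\'evy measure a heavy tail with deep gaps on a sparse sequence of scales. The law inherits the gaps, and these exclude unwanted factors whatever the remainder may be.

This solves the problem on the line (Theorem~\ref{thm:line}). In $\bR^d$ the construction applies to semigroups of bounded distortion, and to semigroups made up of orthogonal matrices and uniformly strict contractions. It determines $D(\mu)$ up to matrices that cannot be told from $S$ by their action on single vectors (Theorem~\ref{thm:main}). A path records several vectors at once, and so for fields every semigroup in these two classes is realized exactly (Theorem~\ref{thm:fields}). We do not obtain a full classification for $d\ge2$.

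The material is arranged as follows. Section~\ref{sec:background} recalls decomposability semigroups and the dilation criterion. In Section~\ref{sec:weights} we attach a weight function to a semigroup. Section~\ref{sec:realization} uses this weight as a L\'evy density and proves the realization theorem. Section~\ref{sec:problem} applies it to the line, to Euclidean spaces and to fields, and Section~\ref{sec:conclusion} sums up. The estimates for the weight are proved in the appendix.

\section{Background}\label{sec:background}

In this section we fix the notation and state the known results that enter the proofs. We write $\bM_d$ for the real $d\times d$ matrices, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the associated operator norm, and $B(y,r)$ for the closed ball with centre $y$ and radius $r$. The image of a measure $\mu$ under $A\in\bM_d$ is denoted by $A\mu$, and its Fourier transform by $\widehat\mu$.

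\subsection{Decomposability semigroups}

For a probability measure $\mu$ on $\bR^d$ put
\[
  D(\mu)=\{A\in\bM_d:\ \mu=A\mu*\rho\ \text{ for some probability measure }\rho\}.
\]
We call $\rho$ a \emph{remainder}. The law $\mu$ is \emph{full} if it is not concentrated on an affine hyperplane. For $d=1$ this means that it is non-degenerate.

\begin{definition}
  A set $S\subset\bM_d$ is \emph{admissible} if it is compact, closed under multiplication, and contains $0$ and $I$. Its \emph{orbit hull} is
  \[
    \hull(S)=\{T\in\bM_d:\ Tx\in Sx\ \text{ for all }x\in\bR^d\},
  \]
  where $Sx=\{Ax:A\in S\}$.
\end{definition}

\citet{Urb72} proved that $D(\mu)$ is admissible whenever $\mu$ is full; see also \citet[Chapter~2]{JM93}.

\subsection{L\'evy measures and the dilation criterion}

Let $\mu$ be infinitely divisible (ID) with Gaussian covariance $\Sigma$ and L\'evy measure $\nu$. Then $A\mu$ is ID with Gaussian covariance $A\Sigma A^{\top}$, and its L\'evy measure is the restriction of $A\nu$ to $\bR^d\setminus\{0\}$. By the uniqueness of the L\'evy--Khintchine representation, $\mu=A\mu*\rho$ holds with an ID remainder if and only if
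\begin{equation}\label{eq:dilation}
  A\Sigma A^{\top}\le\Sigma
  \qquad\text{and}\qquad
  A\nu\le\nu\ \text{ on }\bR^d\setminus\{0\}.
\end{equation}
This is the classical dilation criterion, which \citet{BNSS17} extended to scalar dilations of fields.

We also use the following case of \citet[Theorem~25.3]{Sato99}. If $G(y)=e^{L|y|}$ or $G(y)=(1\vee|y|)^p$, with $L,p>0$, then $\int G\,d\mu<\infty$ if and only if $\int_{|y|>1}G\,d\nu<\infty$.

\section{Weights adapted to a semigroup}\label{sec:weights}

Here we construct a function that increases under the action of an admissible set $S$, but drops sharply somewhere under each matrix outside $\hull(S)$. The set $S$ is fixed throughout the section.

\subsection{The gauge}

The formula $|y|_S=\max_{A\in S}|Ay|$ defines a norm on $\bR^d$. Let $\|\cdot\|_S$ be its operator norm. Then $\|A\|_S\le1$ for all $A\in S$. If $S$ consists of Euclidean contractions, then $|\cdot|_S=|\cdot|$.

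Choose a countable dense subset of $\{x:|x|_S=1\}$, and a sequence $(x_k)_{k\ge1}$ in this subset that takes each of its values infinitely often. Put $\beta=9/10$ and $R_k=2^{3^k}$, so that $R_{k+1}=R_k^3$. We define the \emph{gauge} of $S$ by
\begin{equation}\label{eq:gauge}
  N(y)=\inf_{k\ge1,\ A\in S}\Bigl\{R_k^{\beta}\,|Ax_k|_S^{1/2}+|y-R_kAx_k|_S\Bigr\},
  \qquad y\in\bR^d .
\end{equation}
Thus $N$ is a norm that has been lowered near the dilated orbits $R_kSx_k$.

\begin{lemma}\label{lem:gauge}
  The gauge has the following properties.
  \begin{enumerate}[(i)]
  \item $|N(y)-N(z)|\le|y-z|_S$ and $|y|_S^{\beta}-1\le N(y)\le|y|_S$.
  \item $N(By)\le\|B\|_S^{1/2}N(y)$ for all $B\in S$.
  \item If $T\notin\hull(S)$, there are $x\ne0$ and $\delta>0$ such that, for infinitely many $k$,
    \[
      N(R_kx)\le R_k^{\beta}\qquad\text{and}\qquad N(R_kTx)\ge\delta R_k .
    \]
  \end{enumerate}
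\end{lemma}

\begin{proof}
  (i) Each term in \eqref{eq:gauge} is $1$-Lipschitz for $|\cdot|_S$, and $A=0$ gives the upper bound. For the lower bound put $p=R_kAx_k$. Since $|Ax_k|_S\le1$ and $\beta>1/2$, we have $R_k^\beta|Ax_k|_S^{1/2}\ge|p|_S^\beta$. Hence the term indexed by $(k,A)$ is at least
  \[
    |p|_S^\beta+|y-p|_S^\beta-1\ge|y|_S^\beta-1 .
  \]

  (ii) Since $\|B\|_S\le\|B\|_S^{1/2}$, the term indexed by $(k,BA)$ at the point $By$ is at most $\|B\|_S^{1/2}$ times the term indexed by $(k,A)$ at the point $y$.

  (iii) The function $x\mapsto\min_{A\in S}|Tx-Ax|_S$ is continuous, positively homogeneous and not identically zero. So there are a point $x$ of the chosen dense set and $\delta\in(0,1]$ with $|Tx-Ax|_S\ge2\delta$ for all $A\in S$. In particular $|Tx|_S\ge2\delta$. Let $k\ge2$ be any of the infinitely many indices with $x_k=x$ and $R_{k-1}\le\delta R_k$. The term indexed by $(k,I)$ gives $N(R_kx)\le R_k^\beta$.

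  Now put $y=R_kTx$, and consider the term indexed by $(j,A)$, with $p=R_jAx_j$. If $j=k$, then $|y-p|_S\ge2\delta R_k$. If $|p|_S\le\delta R_k$, then $|y-p|_S\ge\delta R_k$, and this covers all $j<k$. In the remaining case $j>k$ and $|p|_S>\delta R_k\ge1$, so that
  \[
    R_j^\beta|Ax_j|_S^{1/2}=R_j^{2/5}|p|_S^{1/2}\ge R_k^{6/5}\ge\delta R_k .
  \]
  Hence $N(y)\ge\delta R_k$.
\end{proof}

\subsection{The weight}

We define the \emph{weight} of $S$ by
\begin{equation}\label{eq:weight}
  f(y)=e^{-g(N(y))},\qquad\text{where}\quad g(r)=\bigl(\log(e^2+r)\bigr)^3,\quad r\ge0 .
\end{equation}

\begin{proposition}\label{prop:weight}
  There are constants $L,C_0>0$ for which the following statements hold.
  \begin{enumerate}[(a)]
  \item $f(y+z)\le e^{L|z|}f(y)$ for all $y,z$, and $\int|y|^pf(y)\,dy<\infty$ for all $p\ge0$.
  \item $f*f\le C_0f$.
  \item $f(y)\le f(Ay)$ for all $A\in S$. Moreover, for each $q\in(0,1)$ there is a constant $C_q$ such that
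    \[
      f(y)\le C_q(1+|y|)^{-d-1}f(Ay),\qquad y\in\bR^d,\ A\in S,\ \|A\|_S\le q .
    \]
  \item If $T\notin\hull(S)$, then $\displaystyle\liminf_{|y|\to\infty}|y|^d\,f(Ty)/f(y)=0$.
  \end{enumerate}
\end{proposition}

The proof is given in the appendix.

\begin{remark}
  Property (b) is the usual subexponential bound, in the spirit of \citet{CNW73}. It says that sums of several jumps cannot fill the gaps of $f$. The function $g$ grows slowly enough for (b) to hold, and fast enough for the polynomial gains in (c) and (d).
\end{remark}

\section{Realization of semigroups}\label{sec:realization}

In this section we turn the weight into a L\'evy density. We do so under either of the following assumptions on an admissible set $S$.

\begin{condition}[Bounded distortion]\label{cond:A}
  There is $c>0$ such that $|\det A|\ge c\|A\|^d$ for all $A\in S$.
\end{condition}

\begin{condition}[Strict contractions]\label{cond:B}
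  There is $q\in(0,1)$ such that every $A\in S$ is orthogonal or satisfies $\|A\|\le q$.
\end{condition}

Condition~\ref{cond:A} holds for all semigroups of similarities, that is, of scalar multiples of orthogonal matrices. In particular it always holds when $d=1$. Condition~\ref{cond:B} allows singular and arbitrarily ill-conditioned matrices.

\begin{theorem}\label{thm:main}
  Let $S\subset\bM_d$ be admissible and satisfy Condition~\ref{cond:A} or Condition~\ref{cond:B}. Then there is a full ID law $\mu$ on $\bR^d$, with finite moments of all orders, such that
  \[
    S\subset D(\mu)\subset\hull(S).
  \]
  Under Condition~\ref{cond:A}, the law can be chosen so that every $A\in S$ has an ID remainder.
\end{theorem}

We prove the second inclusion first, and then establish the first inclusion under each of the two conditions. Throughout, $f$ is the weight of $S$.

\subsection{A tail form of the dilation criterion}

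The inequality $A\nu\le\nu$ need not hold when the remainder is not ID. A coarse version of it always holds for the law itself.

\begin{lemma}\label{lem:tail}
  Let $T\in D(\mu)$ and $s>0$. Then there is $r>0$ such that
  \[
    \mu(B(y,s))\le2\,\mu(B(Ty,r)),\qquad y\in\bR^d .
  \]
\end{lemma}

\begin{proof}
  Let $X$ and $V$ be independent, with $X$ and $TX+V$ both of law $\mu$. Choose $r_0>0$ with $\bP(|V|\le r_0)\ge1/2$, and put $r=\|T\|s+r_0$. If $X\in B(y,s)$ and $|V|\le r_0$, then $TX+V\in B(Ty,r)$.
\end{proof}

\begin{proposition}\label{prop:upper}
  Let $\mu$ be an ID law whose L\'evy measure has a density $v$ on $\{|y|>1\}$. Suppose that, for some $C>0$,
  \begin{equation}\label{eq:sandwich}
    C^{-1}|y|^{-d}f(y)\le v(y)\le Cf(y),\qquad|y|>1 .
  \end{equation}
  Then $\mu$ is full, has finite moments of all orders, and satisfies $D(\mu)\subset\hull(S)$.
\end{proposition}

\begin{proof}
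  We use Proposition~\ref{prop:weight}(a) throughout. It gives the assertion on moments at once. Extend $v$ by zero to the unit ball and put $\lambda=\int v$. Then $\mu=\mu_1*\mu_2$, where
  \[
    \mu_2=e^{-\lambda}\Bigl(\delta_0+\sum_{k\ge1}\frac{v^{*k}(y)}{k!}\,dy\Bigr)
  \]
  and $\mu_1$ is ID with L\'evy measure concentrated on the unit ball. Hence $M=\int e^{L|z|}\mu_1(dz)$ is finite.

  By Proposition~\ref{prop:weight}(b) we have $v^{*k}\le C^kC_0^{k-1}f$. Therefore $\mu_2\le\delta_0+C'f(y)\,dy$ for some $C'$, and for every $r>0$
  \begin{align*}
    \mu(B(y,r))
    &\le\mu_1(B(y,r))+C'\int_{B(y,r)}\int f(u-z)\,\mu_1(dz)\,du\\
    &\le Me^{Lr}e^{-L|y|}+C'Me^{Lr}\operatorname{vol}(B(0,r))\,f(y).
  \end{align*}
  Since $e^{-L|y|}\le f(y)/f(0)$, there is a constant $K_r$ such that
  \begin{equation}\label{eq:up}
    \mu(B(y,r))\le K_rf(y),\qquad y\in\bR^d .
  \end{equation}

  For a lower bound choose $s>1$ with $\mu_1(B(0,s-1))\ge1/2$. Keeping only the term $k=1$ in $\mu_2$, we find $c'>0$ such that
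  \begin{equation}\label{eq:low}
    \mu(B(y,s))\ge\tfrac12e^{-\lambda}\int_{B(y,1)}v(u)\,du\ge c'|y|^{-d}f(y),\qquad|y|>2 .
  \end{equation}
  Every distant ball of radius $s$ is thus charged, so $\mu$ is full.

  Let $T\in D(\mu)$. Lemma~\ref{lem:tail}, together with \eqref{eq:up} and \eqref{eq:low}, gives an $r$ such that
  \[
    c'|y|^{-d}f(y)\le2K_rf(Ty),\qquad|y|>2 .
  \]
  By Proposition~\ref{prop:weight}(d) this forces $T\in\hull(S)$.
\end{proof}

\subsection{Semigroups of bounded distortion}

Under Condition~\ref{cond:A} the dilation inequality can be satisfied exactly.

\begin{proof}[Proof of Theorem~\ref{thm:main} under Condition~\ref{cond:A}]
  The non-zero elements of $S$ are invertible, so $S\setminus\{0\}$ is closed under multiplication. Put
  \[
    w(y)=\inf_{A\in S\setminus\{0\}}|\det A|\,|Ay|^{-d},\qquad y\ne0 .
  \]
  This function is upper semicontinuous, and $c|y|^{-d}\le w(y)\le|y|^{-d}$. For $B\in S\setminus\{0\}$ we have
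  \begin{equation}\label{eq:w}
    |\det B|\,w(By)=\inf_{A\in S\setminus\{0\}}|\det(AB)|\,|ABy|^{-d}\ge w(y).
  \end{equation}

  The measure $\nu(dy)=w(y)f(y)\,dy$ is a L\'evy measure and satisfies \eqref{eq:sandwich}. Let $\mu$ be an ID law with L\'evy measure $\nu$ and no Gaussian part. By \eqref{eq:w} and Proposition~\ref{prop:weight}(c), the density of $B\nu$ at the point $By$ is
  \[
    \frac{w(y)f(y)}{|\det B|}\le w(By)f(By).
  \]
  So $B\nu\le\nu$, and \eqref{eq:dilation} shows that $B\in D(\mu)$ with an ID remainder. For $B=0$ the remainder is $\mu$ itself. Proposition~\ref{prop:upper} gives the other assertions.
\end{proof}

\subsection{Semigroups of strict contractions}

If $A\neq0$ is singular, then $A\nu$ lives on a proper subspace and cannot be dominated by a measure with a density. We let a Gaussian component absorb the negative part of $\nu-A\nu$. This device is familiar from the work of Linnik; see \citet{LO77}. Here the absorption has to be uniform over $S$.

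Assume Condition~\ref{cond:B}, so that $|\cdot|_S=|\cdot|$. Let $F(dy)=f(y)\,dy$, let $\phi$ be the centred Gaussian density with covariance $(1-q^2)I$, and put $h=\phi*F$.

\begin{lemma}\label{lem:absorb}
  There is $\varepsilon>0$ such that, for all $A\in S$ with $\|A\|\le q$, the function
  \[
    p_A=\phi*\sum_{k\ge0}\frac{\varepsilon^k}{k!}(F-AF)^{*k}
  \]
  is a probability density.
\end{lemma}

\begin{proof}
  All constants below are independent of $A$. By Proposition~\ref{prop:weight}(a) and (c),
  \begin{align*}
    (\phi*AF)(z)&=\int\phi(z-Ay)f(y)\,dy\\
    &\le C_qf(z)\int\phi(z-Ay)\,e^{L|z-Ay|}(1+|y|)^{-d-1}\,dy .
  \end{align*}
  The function $\phi(u)e^{L|u|}$ is bounded and vanishes at infinity, and $|z-Ay|\ge|z|/2$ when $|y|\le|z|/2$. Splitting the last integral at $|y|=|z|/2$, we see that it tends to zero as $|z|\to\infty$, uniformly in $A$. On the other hand, $h(z)\ge f(z)\int\phi(u)e^{-L|u|}\,du$. Hence $\phi*AF\le h/2$ outside a fixed ball. On that ball $\phi$ is bounded below and $\phi*AF\le\phi(0)F(\bR^d)$. It follows that, on all of $\bR^d$,
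  \begin{equation}\label{eq:first}
    \phi*AF\le\tfrac12h+C_1\phi .
  \end{equation}

  Put $m=F+AF$. By \eqref{eq:first} we have $m*\phi\le\frac32h+C_1\phi$. Proposition~\ref{prop:weight}(b) gives $F*h\le C_0h$, and so
  \[
    m*h=F*(m*\phi)\le(\tfrac32C_0+C_1)h .
  \]
  Thus $m*(\phi+h)\le C_2(\phi+h)$ for some $C_2$. By iteration,
  \[
    \bigl|\phi*(F-AF)^{*k}\bigr|\le m^{*k}*\phi\le C_2^k(\phi+h).
  \]
  We use this bound for $k\ge2$, and \eqref{eq:first} for $k=1$. This yields
  \[
    p_A\ge\phi+\varepsilon\bigl(\tfrac12h-C_1\phi\bigr)-\bigl(e^{\varepsilon C_2}-1-\varepsilon C_2\bigr)(\phi+h).
  \]
  For small $\varepsilon$ the coefficients of $\phi$ and $h$ on the right are both positive. Finally, $F-AF$ has total mass zero, so $p_A$ integrates to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under Condition~\ref{cond:B}]
  With $\varepsilon$ as in Lemma~\ref{lem:absorb}, define $\mu$ by
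  \[
    \widehat\mu(t)=\exp\Bigl(-\tfrac12|t|^2+\varepsilon\bigl(\widehat F(t)-\widehat F(0)\bigr)\Bigr).
  \]
  This law is ID with L\'evy measure $\varepsilon F$, so Proposition~\ref{prop:upper} applies. It remains to show that $S\subset D(\mu)$.

  If $A\in S$ is orthogonal, then $AF\le F$ by Proposition~\ref{prop:weight}(c), and \eqref{eq:dilation} holds. If $\|A\|\le q$, then
  \[
    \frac{\widehat\mu(t)}{\widehat\mu(A^{\top}t)}
    =\widehat{p_A}(t)\,\exp\Bigl(-\tfrac12\bigl(q^2|t|^2-|A^{\top}t|^2\bigr)\Bigr).
  \]
  Both factors on the right are characteristic functions. Hence $A\in D(\mu)$.
\end{proof}

\section{Urbanik's problem}\label{sec:problem}

We now apply Theorem~\ref{thm:main}. It gives $D(\mu)=S$ as soon as $\hull(S)=S$, so what remains is to examine the orbit hull.

\subsection{The real line}

\begin{theorem}\label{thm:line}
  For a set $S\subset\bR$ the following statements are equivalent.
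  \begin{enumerate}[(i)]
  \item $S=D(\mu)$ for some non-degenerate law $\mu$ on $\bR$.
  \item $S$ is a closed multiplicative subsemigroup of $[-1,1]$ containing $0$ and $1$.
  \item $S=D(\mu)$ for some non-degenerate ID law $\mu$ that has finite moments of all orders and only ID remainders.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A compact multiplicative semigroup of real numbers lies in $[-1,1]$, so (i) implies (ii) by Urbanik's theorem. Assume (ii). Then Condition~\ref{cond:A} holds with $c=1$. Taking $x=1$ in the definition of the hull shows that $\hull(S)=S$. Since $\widehat\mu$ has no zeros when $\mu$ is ID, remainders are unique, and Theorem~\ref{thm:main} gives (iii). Clearly (iii) implies (i).
\end{proof}

\begin{remark}
  The proof applies unchanged when $\nu$ is replaced by $t\nu$, $t>0$. Hence each $S$ in Theorem~\ref{thm:line} is the common decomposability semigroup of all the marginals, at positive times, of one L\'evy process.
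\end{remark}

\begin{remark}
  The same answer holds for complex factors. A closed multiplicative subsemigroup $S$ of the unit disc, containing $0$ and $1$, acts on $\bC=\bR^2$ by similarities. A complex number $c$ lies in $\hull(S)$ only if $c\cdot1\in S$. So there is a full ID law on $\bC$ with $D(\mu)\cap\bC=S$.
\end{remark}

\subsection{Euclidean spaces}

For $d\ge2$ admissibility is no longer sufficient. For instance, if $D(\mu)$ contains an idempotent $P$, then it also contains $I-P$ \citep{Urb72}. We show that admissibility does suffice for thin sets of orthogonal matrices and strict contractions, and in particular for countable ones.

\begin{corollary}\label{cor:thin}
  Let $S\subset\bM_d$ have one-dimensional Hausdorff measure zero. Suppose that each of its elements is orthogonal or has norm less than one. Then $S=D(\mu)$ for some full law $\mu$ if and only if $S$ is admissible.
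\end{corollary}

\begin{proof}
  Only sufficiency needs proof. We first check Condition~\ref{cond:B}. If it fails, there are $A_n\in S$ with $\|A_n\|<1$ that converge to an element $O\in S$ of norm one. The matrix $O$ is orthogonal, and $O^{-1}\in S$ because it is a limit of positive powers of $O$. Thus $B_n=O^{-1}A_n\in S$, $\|B_n\|<1$ and $B_n\to I$. The numbers $\|B_n^j\|$, $j\ge0$, pass from $1$ to $0$ in steps of size at most $\|B_n-I\|$. Hence the compact set $\{\|A\|:A\in S\}$ equals $[0,1]$. This is impossible, because the norm is Lipschitz and $S$ has zero length.

  Next let $T\notin S$, and let $\eta>0$ be its distance from $S$. Let $\theta$ be uniform on the unit sphere. For a non-zero matrix $M$ there is a unit vector $e$ with $|M\theta|\ge\|M\|\,|\langle\theta,e\rangle|$. Therefore $\bP(|M\theta|\le r)\le\kappa r/\|M\|$, where $\kappa$ depends only on $d$. Cover $S$ by balls with centres $B_i\in S$ and radii $r_i$ such that $\kappa\sum_ir_i<\eta$. If $T\theta\in S\theta$, then $|(T-B_i)\theta|\le r_i$ for some $i$. So $\bP(T\theta\in S\theta)<1$, and $T\notin\hull(S)$. Theorem~\ref{thm:main} now applies.
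\end{proof}

\begin{example}[Compact groups]\label{ex:groups}
  Let $G$ be a compact group of orthogonal matrices and $S=G\cup\{0\}$. If $T\in\hull(S)$, then $|Tx|\in\{0,|x|\}$ for all $x$. So $T$ is either zero or an orthogonal matrix that preserves every orbit of $G$. If $G$ contains all such orthogonal matrices, Theorem~\ref{thm:main} gives an ID law with $D(\mu)=G\cup\{0\}$. This is the maximality condition by which \citet{MV95} characterized symmetry groups.

  Some condition on the orbits is needed. A law on $\bR^2$ that is invariant under all rotations about a point is also invariant under reflections in lines through that point. For this reason $SO(2)\cup\{0\}$ is not the semigroup of any law on $\bR^2$.
\end{example}

\subsection{Random fields}

Let $X=(X_u)_{u\in U}$ be an $\bR^d$-valued random field. Following the direct definition of selfdecomposability used by \citet{BNSS17}, we let $D(X)$ be the set of $A\in\bM_d$ for which
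\[
  (X_u)_{u\in U}\overset{d}{=}(AX_u'+V_u)_{u\in U},
\]
where $X'$ is a copy of $X$ and $V$ is a field independent of $X'$. In this setting the obstruction of Example~\ref{ex:groups} disappears. We identify $\bM_d$ with $\bR^{d^2}$ through the Frobenius inner product, and write $\Lambda_Ay=Ay$ for left multiplication on $\bM_d$.

\begin{theorem}\label{thm:fields}
  Let $S\subset\bM_d$ be admissible and satisfy Condition~\ref{cond:A} or Condition~\ref{cond:B}. Then there is a full ID law $\mu$ on $\bM_d$ with $D(\mu)=\{\Lambda_A:A\in S\}$. Moreover, on every index set $U$ with at least $d$ points there is an $\bR^d$-valued ID field $X$ with $D(X)=S$.
\end{theorem}

\begin{proof}
  The set $S'=\{\Lambda_A:A\in S\}$ is admissible. We have $\|\Lambda_A\|=\|A\|$ and $\det\Lambda_A=(\det A)^d$, and $\Lambda_A$ is orthogonal if $A$ is. So $S'$ satisfies the same condition as $S$, in dimension $d^2$.

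  Let $T\in\hull(S')$, and let $e_1,\dots,e_d$ be the standard basis of $\bR^d$. For $y\in\bM_d$ and $a\in\bR^d$, the relation $ya=0$ implies $(Ty)a=0$. Taking $y=xe_j^{\top}$, we find matrices $A_j$ with $T(xe_j^{\top})=A_jxe_j^{\top}$. Taking $y=x(e_i+e_j)^{\top}$ and $a=e_i-e_j$, we get $A_i=A_j$. Hence $T=\Lambda_A$ for some matrix $A$, and $A=T(I)\in S$. This shows that $\hull(S')=S'$, and Theorem~\ref{thm:main} provides $\mu$.

  Let $Y$ have law $\mu$. Choose vectors $a(u)\in\bR^d$, $u\in U$, such that $a(u_j)=e_j$ for some points $u_1,\dots,u_d$. The field $X_u=Ya(u)$ is ID. A decomposition $Y\overset{d}{=}AY'+W$ gives a decomposition of $X$ with $V_u=Wa(u)$. Conversely, a decomposition of $X$, evaluated at $u_1,\dots,u_d$, gives one of $Y$. Therefore $A\in D(X)$ if and only if $\Lambda_A\in D(\mu)$.
\end{proof}

\begin{remark}
  Suppose that $\mu$ is full and has a finite covariance matrix $\Sigma$. Then $A\Sigma A^{\top}\le\Sigma$ for all $A\in D(\mu)$, so in suitable coordinates $D(\mu)$ consists of contractions. Condition~\ref{cond:B} is a uniformly strict form of this necessary condition.
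\end{remark}

The last example shows that an assumption of this kind cannot simply be dropped, even for fields and without any moments. Its logarithmic comparison is modelled on \citet{Kol11}.

\begin{example}[A semigroup that is never realized]\label{ex:never}
  Let $d\ge60$ and
  \[
    S=\{I\}\cup\bigl\{\tfrac12e_iy^{\top}:1\le i\le d,\ y\in[-1,1]^d\bigr\}.
  \]
  This set is admissible, $I$ is an isolated point of it, and its only idempotents are $0$ and $I$. We claim that $S\subset D(\mu)$ forces $\mu$ to be a point mass. Consequently $S\subset D(X)$ holds only for deterministic fields.

  Indeed, $S\subset D(\mu)$ gives $|\widehat\mu(re_i)|\le|\widehat\mu(ry/2)|$ for all real $r$, all $i$ and all $y\in[-1,1]^d$. Let $Z$ have characteristic function $|\widehat\mu|^2$. Squaring and integrating in $r$ against a centred Gaussian law, we obtain
  \[
    \bE e^{-sZ_i^2}\le\bE e^{-s\langle y,Z\rangle^2/4},\qquad s>0 .
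  \]
  Let $Y$ be uniform on $[-1,1]^d$ and independent of $Z$. Averaging over $i$ and $y$, and using Jensen's inequality, we get
  \begin{equation}\label{eq:never}
    \bE\bigl[e^{-s|Z|^2/d}-e^{-s\langle Y,Z\rangle^2/4}\bigr]\le0,\qquad s>0 .
  \end{equation}

  \citet{Ball86} proved that every hyperplane section of the unit cube has volume at most $\sqrt2$. So for each unit vector $\theta$ the variable $\zeta=\langle Y,\theta\rangle$ has a density bounded by $2^{-1/2}$. Since also $|\zeta|\le\sqrt d$, the expectation $\bE|\log\zeta^2|$ is bounded uniformly in $\theta$. Comparison with the uniform law on $[-2^{-1/2},2^{-1/2}]$ gives $\bE\log\zeta^2\ge-\log2-2$. We may therefore integrate \eqref{eq:never} against $ds/s$, using Fubini's theorem and Frullani's formula. The result is
  \[
    0\ge\bE\Bigl[\log\frac{d\,\langle Y,Z\rangle^2}{4|Z|^2};\,Z\ne0\Bigr]
    \ge\Bigl(\log\frac d8-2\Bigr)\bP(Z\ne0).
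  \]
  As $d\ge60>8e^2$, we conclude that $Z=0$ almost surely.
\end{example}

\section{Conclusion}\label{sec:conclusion}

On the real line, Urbanik's necessary conditions characterize decomposability semigroups. Every such semigroup already occurs for an ID law, where it can be read from the dilations of the L\'evy measure. For vector-valued fields the same conditions suffice for all semigroups of bounded distortion, and for all semigroups of orthogonal matrices and uniformly strict contractions. For laws on $\bR^d$ these classes are realized up to the orbit hull. A full classification for $d\ge2$ remains open. It would have to account for idempotents, for orbits and for the obstruction in Example~\ref{ex:never}.

\appendix
\section{Appendix}

This appendix contains the estimates for the weight \eqref{eq:weight}.

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
  With $\ell=\log(e^2+r)\ge2$ we have
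  \[
    g'(r)=\frac{3\ell^2}{e^2+r}>0,\qquad g''(r)=\frac{3\ell(2-\ell)}{(e^2+r)^2}\le0 .
  \]
  So $g$ is increasing, concave and Lipschitz on $[0,\infty)$, and $g(r)\sim\log^3r$ as $r\to\infty$. Put $n(r)=\max(r^\beta-1,0)$. By Lemma~\ref{lem:gauge}(i), $N(y)\ge n(|y|_S)$.

  (a) The function $\log f=-g\circ N$ is Lipschitz, which gives the first assertion. The bound $f(y)\le e^{-g(n(|y|_S))}$ shows that $f$ decays faster than every power of $|y|$.

  (b) Let $r=|z|_S\le|y|_S$. Then $N(y)\ge n(r)$, $N(z)\ge n(r)$ and $N(y+z)\le N(y)+r$. By concavity, $g(a+r)-g(a)$ is non-increasing in $a$. Therefore
  \begin{align*}
    \log\frac{f(y)f(z)}{f(y+z)}
    &\le g(N(y)+r)-g(N(y))-g(N(z))\\
    &\le g(n(r)+r)-2g(n(r))=:H(r).
  \end{align*}
  The function $H$ is continuous, and $H(r)/\log^3r\to1-2\beta^3<0$ as $r\to\infty$. Hence $C_0=2\int e^{H(|z|_S)}dz$ is finite. By symmetry,
  \[
    (f*f)(u)\le2\int_{|z|_S\le|u-z|_S}f(u-z)f(z)\,dz\le C_0f(u).
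  \]

  (c) The first assertion follows from Lemma~\ref{lem:gauge}(ii). If $\|A\|_S\le q$, the same lemma gives
  \[
    \log\frac{f(Ay)}{f(y)}\ge g(N(y))-g\bigl(\sqrt q\,N(y)\bigr).
  \]
  Now $g(r)-g(\sqrt q\,r)\sim\frac32\log(1/q)\log^2r$ as $r\to\infty$, and $N(y)\ge|y|^{1/2}$ for large $|y|$. So the right-hand side exceeds $(d+1)\log(1+|y|)$ outside a ball that does not depend on $A$. Inside that ball the first assertion suffices.

  (d) Take $x$, $\delta$ and the indices $k$ from Lemma~\ref{lem:gauge}(iii), and put $y_k=R_kx$. Along these indices $|y_k|\to\infty$, and
  \[
    \log\frac{|y_k|^df(Ty_k)}{f(y_k)}\le d\log(R_k|x|)+g(R_k^\beta)-g(\delta R_k).
  \]
  The right-hand side is asymptotic to $-(1-\beta^3)\log^3R_k$, and so it tends to $-\infty$.
\end{proof}

\end{document}
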